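\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{reptheorem}[1]{\medskip\noindent{\bf Theorem~\ref{#1}.}\ \it}{\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dom}{\operatorname{dom}}

\title{No News from Afar: in Non-cooperative Tile Assembly, one Pumpable Path is Enough for Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a planar tile assembly system at temperature 1 has a computable terminal assembly as soon as it can grow one infinite, ultimately periodic path. Every set that such a system weakly self-assembles is therefore decidable. At temperature 2, in contrast, the halting problem can be painted on the $x$-axis.

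Decidability was known for \emph{directed} systems, which have a single terminal assembly. We allow arbitrary mismatches and races, so the result bounds what competition can compute without cooperation. It covers all systems that start from an ultimately periodic tape, and all systems that avoid a ray, for instance by growing in a half-plane. The only systems left out have neither a finite terminal assembly nor any pumpable path. We do not know whether one exists.

The proof shows that the fate of any position can be fixed by growing a finite union of periodic rays.
\end{abstract}

\section{Introduction}

A growing crystal has two ways of handling information. Its parts can \emph{cooperate}, when a particle needs two neighbors in order to stick. They can also \emph{compete}, when one part takes the room that another needed. Becker and Meunier~\cite{BM} compared these mechanisms in Winfree's abstract tile assembly model~\cite{Winfree}, and showed that neither simulates the other. One arrow in their map of the model carries a question mark: can competition alone compute in the plane?

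In this model, square tiles with glues on their sides attach one at a time to a seed. At \emph{temperature 1}, a single matching glue is enough. There is then no cooperation, and one branch can influence another only by blocking it. This regime has been believed to be weak since the work of Rothemund and Winfree~\cite{RW}. Yet blocking simulates Turing machines in three dimensions, and does so with high probability in the plane~\cite{CFS}.

\paragraph{Computing for sure.}
Questions about what \emph{some} non-cooperative growth can do may be undecidable~\cite{AKKR}, since a path can guess a computation and die when it guesses wrong. A reliable computation must give its result whatever the order of growth. Doty, Patitz and Summers~\cite{DPS} proposed \emph{weak self-assembly} as the right notion: some tile types are black, and all terminal assemblies must have the same set of black positions. At temperature 2, every computably enumerable set weakly self-assembles on the $x$-axis, after a fixed, roughly quadratic stretching~\cite{LLPS}. Each computation runs for as long as it needs, and sends its answer back from wherever it halts.

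\paragraph{Directed and undirected systems.}
A system is \emph{directed} if it has a single terminal assembly. It is shown in~\cite{DPS} that directed systems at temperature 1 weakly self-assemble only semilinear sets, under the hypothesis that long paths can always be pumped. Meunier, Regnault and Woods~\cite{MRW} proved that every path reaching far enough can be pumped or blocked, which settled the directed case~\cite{MR}. Whether directedness can be dropped is asked in~\cite{DPS}, and the computational power of the general model is still listed as open in~\cite{IR}. That model is known not to be intrinsically universal, and not to simulate time-bounded machines inside a bounded rectangle~\cite{MW}.

\subsection{Main results}

Call a system \emph{anchored} if it has a finite terminal assembly, or can produce an infinite assembly made of finitely many periodic rays (Definition~\ref{def:slender}). One pumpable path is enough, and so is a seed consisting of an input followed by an infinite blank tape. All directed systems are anchored, by~\cite{MRW}.

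\begin{theorem}\label{thm:main}
Every anchored planar system at temperature $1$ has a computable terminal assembly. A program for it can be computed from the system.
\end{theorem}

\begin{corollary}\label{cor:main}
Every set weakly self-assembled by an anchored system is decidable. Moreover, one algorithm solves the following problem. Given an anchored system, a position $z$ and a tile type $t$, with the promise that either all terminal assemblies or none have $t$ at $z$, decide which is the case.
\end{corollary}

No anchored system can therefore reliably report the halting of Turing machines at prescribed positions. The engine is a structural result. An assembly \emph{seals} a position if it covers it, or if no tile can attach anywhere in the empty region containing it.

\begin{theorem}\label{thm:seal}
Let $\alpha$ be an infinite production made of finitely many periodic rays, and let $z\in\Z^2$. Then $\alpha$ extends to a production of the same kind that seals $z$.
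\end{theorem}

Finally, a system can only fail to be anchored by reaching out on every side.

\begin{theorem}\label{thm:ray}
If there is a ray of rational direction on which every production has only finitely many tiles, then the system is anchored.
\end{theorem}

These results fall short of a complete answer in two ways. We do not know whether every system is anchored. We also obtain decidability, rather than the semilinearity hoped for in~\cite{DPS}. In particular, we say nothing about a halting tile that may appear at an unspecified position.

\subsection{Key ideas}

\paragraph{Searching before growing.}
We explore the possible paths from left to right without placing them. When a path runs into its own right side, it encloses some alternatives, which we discard. If the search ends, we grow its paths in the opposite order, and all that is left open is trapped in finite holes. The difficulty is that an endless search might compute, by reading what lies on its left. We prevent this with a stack of virtual \emph{barriers}. Behind each barrier the search forgets its context, so an endless search converges to a periodic path. Barriers descend from the visible glues of~\cite{MW,MRW}, and our order on paths from the priority paths used there.

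\paragraph{Capping walls.}
A periodic path has infinitely many open glues. We close all but finitely many of them by rolling a half-plane into a cylinder. This plays the role of the finite closures of~\cite{DPS}, except that branches now conflict and must be chosen.

\paragraph{Making progress.}
The remaining glues may launch another periodic path, and so on forever. However, the search only returns finitely many directions, and we show that infinitely many parallel launches can be pumped into a path with a new direction. The empty wedge around $z$ would then have to narrow past one of these directions, which can only happen finitely often.

\section{Definitions and preliminaries}

\subsection{Tile self-assembly}

A \emph{tile type} is a unit square with a glue on each side. Two adjacent tiles \emph{bind} if their facing glues are equal and have positive strength. An \emph{assembly} is a partial map from $\Z^2$, whose elements we call \emph{cells}, to a finite set $T$ of tile types, such that the graph of bonds is connected. A \emph{system} is a triple $\T=(T,\sigma,1)$, where the assembly $\sigma$ is the seed. At temperature 1, the \emph{productions} of $\T$, finite or infinite, are exactly the assemblies that contain $\sigma$.

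A side of a tile is \emph{active} if some tile type binds to it. For each active side of each type, we choose one such type, and we only ever attach the chosen one there. A production is \emph{terminal} if no active side faces an empty cell. A set $X$ \emph{weakly self-assembles} in $\T$ if there is $B\subseteq T$ with $\alpha^{-1}(B)=X$ for every terminal production $\alpha$.

\subsection{Slender assemblies and their regions}

\begin{definition}\label{def:slender}
An assembly is \emph{slender} if the positions of each tile type form a finite union of sets $\{p+k\vec w\mid k\in\N\}$, with $p,\vec w\in\Z^2$. A system is \emph{anchored} if it has a slender production that is infinite or terminal.
\end{definition}

This is the meaning of ``made of finitely many periodic rays''. Finite assemblies are slender. We allow any slender seed.

Let $O$ be an infinite connected set of occupied cells. A \emph{region} is a connected component of $\Z^2\setminus O$. By the Jordan curve theorem, its boundary is a single simple curve, its \emph{contour}, which is bi-infinite when the region is infinite. ``Left'' and ``right'' on a contour are those of an observer facing the region. A \emph{source} is an edge of a contour that is an active side. It is \emph{live} if its region is infinite. Adding tiles never makes a source live again. A production \emph{seals} $z$ if $z$ is occupied or the region of $z$ has no source.

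Outside a large square, a slender assembly consists of periodic patterns in finitely many disjoint half-strips. The two ends of an infinite contour are thus ultimately periodic, glues included. We call them the \emph{left wall} and the \emph{right wall}. The \emph{angle} $\omega\in[0,2\pi]$ of the region is measured clockwise, through the region, from the direction of the left wall to that of the right wall. The region is a \emph{wedge} if $\omega>0$. Otherwise it fits in a half-strip, and is a \emph{channel}.

We use B\"uchi's theorem~\cite{Buchi}: the monadic second-order theory of $(\N,<)$ is decidable, and every satisfiable formula is satisfied by ultimately periodic sets. It replaces the pumping across bounded windows of~\cite{MPSTWW,BM}.

\begin{lemma}\label{lem:buchi}
\begin{enumerate}
\item[(a)] Given lists of pairs $(p,\vec w)$ as in Definition~\ref{def:slender}, one can decide whether they describe a production, whether it contains another given slender production, whether it is terminal, and, if it is infinite, whether it seals a given cell.
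\item[(b)] A channel of a slender production can be filled, keeping the production slender, until no source faces any of its cells.
\item[(c)] If an infinite path of tiles can grow from the boundary of a half-infinite cylinder, then an ultimately periodic one can.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the half-strips, or the cylinder, into finite slices indexed by $\N$. Configurations and paths become tuples of subsets of $\N$. Ultimately periodic data, adjacency, connectivity and lying on the same contour are all definable, which gives (a). For (b), some filling exists, by attaching tiles fairly. For (c), note that a simple infinite path with an ultimately periodic set of edges is traversed ultimately periodically, since each oriented edge determines the next.
\end{proof}

\section{Barriers and the Search Lemma}

\subsection{The Search Lemma}

In this section, $\Omega$ is an infinite region whose left wall is ultimately periodic, with direction $v$. All cells outside $\Omega$ count as occupied. We fix a source $s$ of $\Omega$, and call $\Gamma$ the part of the contour to the left of the midpoint of $s$, oriented towards infinity.

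A \emph{walk} is a sequence of steps. The first crosses $s$. Each later step leaves the current tile through an active side, other than the side by which it was entered. We draw walks through the centers of their cells. A walk is \emph{free} if its cells are distinct and empty, and \emph{blocked} if only its last step violates this. Walks are ordered lexicographically, with a left turn before a straight step before a right turn.

\begin{lemma}[Search Lemma]\label{lem:search}
There are finite sets of directions $\Theta_0\subseteq\Theta_v$, where $\Theta_0$ depends only on $T$ and contains the four axis directions, and $\Theta_v$ depends only on $T$ and $v$, such that one of the following holds.
\begin{enumerate}
\item[(i)] There is a finite set $F$ of walks with this property: whatever trees have been grown from sources to the right of $s$, growing the walks of $F$ from right to left, each as far as possible, leaves no live source at $s$ or on the new tiles.
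\item[(ii)] There is an ultimately periodic infinite free walk with direction in $\Theta_v$. This direction either belongs to $\Theta_0$, or lies between $v$ and the next axis direction clockwise, bounds included.
\end{enumerate}
\end{lemma}

\subsection{Use of Lemma~\ref{lem:search}}

As a first application, we prove Theorem~\ref{thm:ray}. By a ray we mean a half-row, a half-column or a periodic staircase.

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
We may assume that the seed is finite. Let $\Lambda$ be the ray, together with a finite path of cells joining it to the seed. Given a finite production $\alpha$, treat the empty cells of $\Lambda$ as tiles without glues. There are finitely many sources. Apply Lemma~\ref{lem:search} to the live ones, one after the other. If (ii) ever holds, the walk and the current production form an infinite slender production.

Otherwise we end with no live source, and we fill the finite regions until they have no source. We obtain a finite production to which tiles can attach only on $\Lambda$. If none can, it is terminal. If one can, attach it and start again. This cannot go on forever, as the limit would have infinitely many tiles on $\Lambda$.
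\end{proof}

\subsection{Proof of Lemma~\ref{lem:search}}

\paragraph{Barriers.}
For an axis direction $d$, the \emph{$d$-lines} are the rows or the columns. If $v$ is not an axis direction, fix a periodic staircase of direction $v$. Its translates along the diagonal that crosses it partition $\Z^2$, and are the \emph{$v$-lines}. The \emph{$d$-ray} from a cell is the part of its $d$-line that starts there.

The \emph{pinwheel} with center $o$ and direction $d$ is the division of the plane into sectors by the $d$-ray and the axis rays from $o$. We list the sectors clockwise, starting from the $d$-ray. Each sector contains the ray at which it starts, and takes the direction of that ray. A ray in this direction from a cell of the sector stays in the sector. We ignore the finitely many cells that lie on two dividing rays.

A \emph{barrier} is an oriented curve going to infinity, equipped with a pinwheel. There are two kinds.
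\begin{itemize}
\item A \emph{ray barrier} starts at the center of a cell $p$, and runs just to the left of the $d$-ray from $p$, where $d$ is $v$ or an axis direction. Its pinwheel has center $p$ and direction $d$.
\item A \emph{wall barrier} is either $\Gamma$, or a curve that starts as a ray barrier in an axis direction, reaches $\Gamma$ from the side of $\Omega$, and then runs along $\Gamma$. Its pinwheel has direction $v$. The center lies on a fixed $v$-line having $\Gamma$ on its left, far enough back for the barrier to lie in the last sector. We choose these centers consistently with the period of $\Gamma$.
\end{itemize}

Given a barrier $\gamma$, the \emph{candidate} of a cell $p$ is the ray barrier from $p$ in the direction of its sector. There is one exception, when $\gamma$ is a wall barrier and this curve meets $\gamma$. If it first does so on $\Gamma$, from the side of $\Omega$, the candidate is the corresponding wall barrier. Otherwise $p$ has no candidate.

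When barriers run together, we draw them side by side, the one that joins later being on the right. The following facts are immediate.
\begin{enumerate}
\item[(B1)] A barrier and its candidates are pairwise disjoint.
\item[(B2)] Only finitely many candidates of a barrier meet a given bounded set.
\item[(B3)] Up to translation, only finitely many barriers are candidates. Indeed, the straight part of a wall barrier lies between $\Gamma$ and the fixed $v$-line.
\end{enumerate}

\begin{lemma}\label{lem:candidates}
Let $P$ be an infinite simple path that starts at the origin of a barrier $\gamma$ and never crosses it. Let $U$ be the open part of the plane bounded by the right side of $\gamma$ and the left side of $P$. Then infinitely many cells of $P$ have a candidate contained in $U$, apart from its origin.
\end{lemma}

\begin{proof}
Divide the cells that have a candidate into \emph{zones}, listed clockwise from $\gamma$. First come the cells whose candidate is a wall barrier, if any, and then the remaining cells of each sector in turn. Each zone is a union of \emph{lanes}, the maximal sequences of cells along which candidates run. Lanes of the first kind are finite and end on $\Gamma$, and the others are rays. An edge of $P$ crosses the candidate of $p$ only if it touches, from the left, a later cell of the lane of $p$.

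All but finitely many of the cells without a candidate lie in pockets behind a wall barrier. These pockets are bounded, because the lanes of the last zone start on the barrier and separate them. Hence $P$ visits some zone infinitely often. Consider the first such zone.

If each of its lanes is visited finitely often, take the farthest cell of $P$ on each visited lane. Otherwise, take the leftmost lane visited infinitely often, and all sufficiently far cells of $P$ on it. In both cases we get infinitely many cells whose candidates are not crossed by $P$. Such a candidate lies in $U$. If it is a wall barrier, it ends along the right side of $\gamma$. If it is a ray barrier, its far end can be joined to that side through the earlier lanes and zones, which contain only finitely many cells of $P$.
\end{proof}

\paragraph{Cuts.}
A \emph{cut} of a walk is one of its steps, together with a barrier starting where that step starts. This point is the \emph{base} of the cut. The \emph{type} of the cut consists of the tile at the base, the direction of the step and the barrier, up to translation.

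Along a walk we maintain a stack of \emph{open} cuts. The bottom one is the \emph{root}, made of the first step and $\Gamma$. Let $b$ be the top cut when the walk takes a further step, from a cell $p$.
\begin{itemize}
\item Consider the candidate of $p$ for the barrier $\gamma_b$ of $b$. If it leaves $p$ on the left of the walk, and does not otherwise meet the part of the walk since the base of $b$, push the corresponding cut. It is a \emph{child} of $b$.
\item Then, if the step crosses the barrier of an open cut, remove that cut and all those above it.
\end{itemize}
By (B3), finitely many types occur. For a child $c$ of $b$, let $K_c$ be the bi-infinite simple curve that comes in along $\gamma_b$, follows the walk from the base of $b$ to that of $c$, and goes out along $\gamma_c$. The step of $c$ leaves $K_c$ on the right. So \emph{the walk stays to the right of $K_c$ as long as $c$ is open}.

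A blocked walk makes a \emph{right contact} if its last step arrives on its own right side, on the contour to the right of $s$, or on a tree attached to either. From the place of attachment onwards, the walk then lies on a closed curve whose interior is on its right. Once the walk is placed, no source on the right of that part is live.

\begin{lemma}\label{lem:sides}
\begin{enumerate}
\item[(a)] A step crosses open barriers from their right side, starting from the top of the stack.
\item[(b)] Suppose that a cut $c$, other than the root, is still open after the last step of a blocked walk. If this step hits a cell that is not on the part of the walk starting at the base of $c$, then it makes a right contact.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From the right of $K_c$, one can only reach the right side of $\gamma_c$, or the left side of the barrier $\gamma_b$ of its parent. The latter is impossible. If $b$ is the root, that side is outside $\Omega$, and otherwise it is on the left of $K_b$.

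(b) The step does not cross $\Gamma$. The left side of the walk before the base of $c$ is covered by the left sides of the curves $K_{c'}$, for the open cuts $c'$ above the root and up to $c$. So the step does not arrive there either.
\end{proof}

A cut of an infinite free walk is \emph{permanent} if it is never removed. The root is permanent.

\begin{lemma}\label{lem:permanent}
On an infinite free walk $P$, every permanent cut has a permanent child. This remains true if, for each cut, we omit finitely many pushes of its children.
\end{lemma}

\begin{proof}
Let $b$ be permanent. Apply Lemma~\ref{lem:candidates} to the part of $P$ starting at its base, and take one of the resulting cells $p$, with candidate $\gamma$, at which no push is omitted. If $b$ is on top at $p$, then $\gamma$ is pushed and never crossed.

Otherwise a child $c$ of $b$ is open at $p$. Let $K$ be the curve made of $\gamma_b$, the walk from the base of $b$ to $p$, and $\gamma$. The barrier $\gamma_c$ leaves $K$ on the left. By (B1), and since $c$ is open, it never meets $K$ again. The rest of $P$ stays to the right of $K$, so $c$ is permanent.
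\end{proof}

For a permanent cut $c$ of $P$, write $U_c(P)$ for the open set between $\gamma_c$ and the part of $P$ starting at its base, as in Lemma~\ref{lem:candidates}. If $c$ is a child of $b$, then $\gamma_c$ splits $U_b(P)$ into $U_c(P)$ and the left side of $K_c$. By induction:
\begin{enumerate}
\item[(N)] The sets $U_c(P)$ decrease along the permanent cuts and lie in $\Omega$. The cells of $P$ before the base of $c$ are outside the closure of $U_c(P)$.
\end{enumerate}

\paragraph{The search.}
Visit the free and blocked walks depth first, from left to right, without placing any tile. When Lemma~\ref{lem:sides}(b) applies to a visited walk $R$, we say that $R$ \emph{closes} the lowest cut $c$ to which it applies. The search then skips all walks not yet visited that agree with $R$ up to and including the step of $c$.

A visited walk $Q$ is \emph{settled} if finitely many of its extensions are visited, and none of them closes a cut whose step precedes the last step of $Q$.

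\begin{lemma}\label{lem:grow}
Let $Q$ be settled. Suppose that $Q$ has been placed except for its last step, along with any trees attached to its right or to the right of $s$. Grow the visited extensions of $Q$ from right to left, each as far as possible. Then no live source remains at the last step of $Q$ or on the new tiles.
\end{lemma}

\begin{proof}
A remaining source is the last step of a skipped walk whose other steps were visited. That walk was skipped when some $R$ closed a cut $c$. So the source is on the right side of $R$, after the base of $c$.

If $R$ has been placed up to its last step, its right contact shows that the source is not live. Otherwise $R$ was stopped by one of the given trees, or by a visited walk to the right of $R$. Such a walk leaves $R$ no later than the base of $c$, since the others were skipped. So the stopped walk makes a right contact, which again encloses the source.
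\end{proof}

If the search is finite, the one-step walk is settled, and Lemma~\ref{lem:grow} gives (i). Otherwise, exactly one infinite free walk $P$ has all its prefixes visited. We call it the \emph{limit} of the search. Every walk that follows $P$ and then takes one step to the left of it is settled.

\begin{lemma}\label{lem:local}
The part of $P$ starting at the base of a permanent cut $c$, other than the root, depends only on the type of $c$, up to translation.
\end{lemma}

\begin{proof}
Let $Q$ be the prefix of $P$ ending with the step of $c$. Call an extension of $Q$ \emph{inner} if $c$ is still open in it. No visited extension of $Q$ closes $c$ or a lower cut, as $P$ would be skipped. In particular, a visited inner walk can only be blocked by its own part starting at the base of $c$.

An extension that is not inner can then only close a cut created after $c$ was removed. This skips no inner walk. Moreover, by Lemma~\ref{lem:sides}(a), the cuts from $c$ upwards evolve independently of those below. The visited inner walks are therefore those that we get by running the search in an empty plane from the cut $c$ alone, discarding the walks that cross $\gamma_c$. That search depends only on the type, and the rest of $P$ is its limit.
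\end{proof}

By Lemma~\ref{lem:permanent}, two permanent cuts of $P$ above the root have the same type. By Lemma~\ref{lem:local}, $P$ is ultimately periodic.

The search from a ray barrier does not involve $\Gamma$, and does not involve $v$ either if the barrier has an axis direction. Let $\Theta_0$ consist of the axis directions and the directions of the ultimately periodic limits obtained from axis ray barriers. To get $\Theta_v$, add $v$ and the directions obtained from ray barriers of direction $v$. There are three cases.
\begin{itemize}
\item Some permanent cut has an axis ray barrier. Then the direction of $P$ is in $\Theta_0$.
\item All permanent cuts have wall barriers. Their bases stay close to $\Gamma$, so the direction is $v$.
\item From some point on, all permanent cuts have ray barriers of direction $v$. Each base is then in the first sector of the previous one, so the direction is in $\Theta_v$ and lies between $v$ and the next axis direction.
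\end{itemize}
This proves (ii), and Lemma~\ref{lem:search}.\qed

\subsection{Differences with known results}

The pumping lemma of~\cite{MRW} deals with one path. When it blocks that path, the blocking assembly may have open glues of its own. Case (i) of Lemma~\ref{lem:search} disposes of everything that can grow from a source, and does so whatever has been built on its right. In exchange, it needs a wall, and gives no numerical bound.

\section{Every position can be sealed}

This section proves Theorem~\ref{thm:seal}. Section~\ref{sec:rank} reduces it to the sources on one side of an edge. Section~\ref{sec:cap} leaves finitely many of them, and Section~\ref{sec:finite} removes those.

\begin{reptheorem}{thm:seal}
Every infinite slender production extends to a slender production that seals a given cell $z$.
\end{reptheorem}

\subsection{Working on one side at a time}\label{sec:rank}

Let $e$ be a contour edge of an infinite slender production $\alpha$. A \emph{right extension} of $\alpha$ is a slender production obtained by growing trees from sources to the right of $e$ on its contour. Call $\alpha$ \emph{stubborn} if in every right extension, including $\alpha$ itself, $e$ borders a wedge that has a source to the right of $e$. Right extensions of a stubborn production are stubborn.

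If a new tile touches the contour to the left of $e$, then the cell in front of $e$ is covered or lies in a finite region. So this part of the contour is unchanged as long as $e$ borders a wedge.

\begin{lemma}\label{lem:stubborn}
No production is stubborn.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:seal} from Lemma~\ref{lem:stubborn}]
We first seal the cell in front of an edge $e$. If $e$ is a source, attach a tile there. Otherwise apply Lemma~\ref{lem:stubborn}, and then, if $e$ still borders a wedge, its mirror image. Now the cell is covered, or lies in a finite region, a channel, or a wedge with no source. Finite regions can be filled, and so can channels by Lemma~\ref{lem:buchi}(b).

In general, take a shortest path of cells from the assembly to $z$, and seal its first empty cell. If none of the empty cells of this path gets covered, they all lie in one region, and $z$ is sealed. Otherwise $z$ is closer to the assembly than before, and we conclude by induction.
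\end{proof}

Assume from now on that there is a stubborn production. Let $v$ be the direction of the left wall of its wedge. Let $A\subseteq(0,2\pi]$ be the finite set of clockwise angles from $v$ to the directions of $\Theta_v$. The \emph{rank} of a wedge of angle $\omega$ is
\[
|\{a\in A\mid a<\omega\}|+|\{a\in A\mid a\le\omega\}|.
\]
Right extensions cannot increase the angle. Passing to one of minimal rank, we may assume that they all have the same rank. This means:
\begin{enumerate}
\item[(R)] If $\omega\in A$, no right extension lowers the angle. If $\omega\notin A$, no right extension lowers it to or past an element of $A$.
\end{enumerate}
We write $u$ for the direction of the right wall. Placing an ultimately periodic infinite walk from a source to the right of $e$ creates a new right wall, with the direction of that walk.

\subsection{Capping the right wall}\label{sec:cap}

\begin{lemma}\label{lem:cap}
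Every stubborn production satisfying (R) has a right extension, called a \emph{cap}, with only finitely many sources to the right of $e$. It consists of finite trees within a fixed distance of the right wall, which can all be taken arbitrarily far out.
\end{lemma}

\begin{proof}
Extend the periodic part of the right wall, with its glues, into a bi-infinite periodic curve. Let $H$ be the set of cells on its empty side, and treat all other cells as occupied. Any finite part of $H$, translated by sufficiently many periods, lies in the wedge. The quotient of $H$ by a large period is a half-infinite cylinder.

It is enough to find a periodic family of finite trees in $H$ that leaves no live source. Indeed, we can then place all its trees beyond some point. Far out, each remaining source lies in a finite region as it does in $H$, so only finitely many are live.

Consider an ultimately periodic free walk in $H$. Suppose that its direction is not $\pm u$, or that its direction is $-u$ and its periodic part is sufficiently far from the contour of $H$. A far translate of this walk misses the right wall, and the bounded part of the contour between that wall and $e$. It misses the contour to the left of $e$ too, since otherwise a prefix of it would contradict stubbornness. Hence:
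\begin{enumerate}
\item[($*$)] Such a walk gives a right extension that lowers $\omega$ by the angle between $u$ and the direction of the walk.
\end{enumerate}

\paragraph{Case $\omega\in A$.}
By (R), ($*$) and Lemma~\ref{lem:buchi}(c), no infinite path grows in the cylinder. By K\H{o}nig's lemma, growth in the cylinder stops. The resulting forest lifts to the required family.

\paragraph{Case $\omega\notin A$.}
Now $u\notin\Theta_0$. We build periodic regions $H=H_0\supseteq H_1\supseteq\cdots$ by growing finite paths in the cylinder. Apply Lemma~\ref{lem:search} to the sources of $H_k$, whose left wall has direction $-u$. Suppose that (ii) holds for one of them, with a walk $S$. Preceded by the tiles that lead to its source, $S$ is a walk in $H$.

We claim that $S$ has direction $-u$. If not, there are two possibilities. Its direction may be in $\Theta_0$, and then differs from $u$. Otherwise it lies between $-u$ and the next axis direction clockwise, so that this axis direction separates it from $u$. Either way, ($*$) lowers $\omega$ to or past an element of $A$, contrary to (R).

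So the projection of $S$ stays in a bounded part of the cylinder, and repeats a cell. Grow it until just before the first repetition. As $S$ repeats no cell in the plane, this closes a loop of occupied cells around the cylinder. Let $H_{k+1}$ be the infinite region left after lifting.

Every cell of $H_k$ is separated from the contour of $H$ by $k$ disjoint loops. For large $k$, therefore, ($*$) applies to $S$. It lowers $\omega$ by $\pi$, past an axis direction, contrary to (R). So the construction stops at some $H_k$ whose sources all satisfy (i).

Choose their sets $F$ periodically. Start at any source, and grow these sets one source after another, moving left forever. The tree obtained at a source depends only on its position modulo the period, and on the trees at a bounded number of preceding sources. The sequence of trees is thus ultimately periodic. Extend its periodic part in both directions. Each tree is then the one prescribed by (i) given the trees on its right, so no live source remains.
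\end{proof}

\subsection{Removing the last sources}\label{sec:finite}

After capping, there are finitely many sources to the right of $e$. Let $s$ be the rightmost one, and $\Omega$ the wedge. We will find a right extension, grown from $s$, in which neither $s$ nor any source on the new tiles remains on the contour of $e$. Repeating this removes all sources to the right of $e$, and proves Lemma~\ref{lem:stubborn}.

If $\omega\notin A$, case (ii) of Lemma~\ref{lem:search} is excluded by (R), and case (i) gives the extension. Assume then that $\omega\in A$. By (R), every ultimately periodic walk that we can place has direction $u$, and leaves the angle unchanged.

\paragraph{Stages.}
We alternate searching and capping. Each stage starts from a source, together with its \emph{stem} and a stack of \emph{old} cuts. The stem is the walk from $s$, through the tiles already placed, that ends by crossing this source. Stage 1 starts from $s$ and the root. We run the search on the extensions of the stem, with all placed tiles as obstacles. Old cuts may be removed and may get children, but only new cuts may be closed.

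If the search from $s$ is finite, we are done. Whenever the search of stage $n$ is infinite, let $P_n$ be its limit and $c_n$ its first new permanent cut, and proceed as follows.

\begin{enumerate}
\item Place $P_n$. It is ultimately periodic, as we check below, so it has direction $u$.
\item Call the stage \emph{wide} if $U_{c_n}(P_n)$ has positive angle at infinity, and \emph{narrow} otherwise. The \emph{guard} $g_n$ is $c_n$ if the stage is wide, and the parent of $c_n$ if it is narrow.
\item Add a cap whose trees lie in $U_{g_n}(P_n)$.
\item Call a source \emph{fresh} if it is on the contour of $e$ and its stem extends the step of $c_n$. There are finitely many. Give each of them the stack of permanent cuts of $P_n$ up to $g_n$, omitting any other push on its stem from the base of $c_n$ onwards.
\item Let $G_n$ be the finite set of trees of the cap that are not entirely to the right of all fresh sources. From now on, omit the candidates of $g_n$ that meet $G_n$. There are finitely many, by (B2).
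\item If some fresh source has an infinite search, the leftmost one starts stage $n+1$.
\end{enumerate}

By induction, every old cut is the root or the cut $c_j$ of a wide stage. Since all the $P_j$ end parallel to each other, $U_{g_n}(P_n)$ always has positive angle. So Lemma~\ref{lem:cap} allows step 3.

\paragraph{The search lemmas still apply.}
Lemmas~\ref{lem:permanent}, \ref{lem:grow} and~\ref{lem:local} carry over, the last for new cuts, once we check Lemma~\ref{lem:sides}(b) for new cuts. Hitting a tile attached to the right of the stem is a right contact. The tiles attached to its left belong to the sets $G_j$. We show that they cannot be hit while a new cut is open.

Let $G$ be a branch of $G_j$ attached to the left of the stem. Let $b$ be the highest cut, among $g_j$ and those below it, that is still open, and let $c$ be its open child. Then $G$ is attached to the left side of $K_c$. It misses $\gamma_b$, by step 3 and (N). It also misses $\gamma_c$:
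\begin{itemize}
\item If $b=g_j$, this follows from step 5.
\item Otherwise, the walk has crossed the barrier of the child $b'$ that $b$ had at stage $j$, and has done so from the right. The walk from the base of $b'$ to this crossing, and a piece of $\gamma_{b'}$, form a closed curve whose interior is on the left of the walk. This curve encloses $G$. The barrier $\gamma_c$ is unbounded and does not meet it, by (B1) and the rule for pushing.
\end{itemize}
So $G$ is on the left of $K_c$, out of reach of the walk.

\paragraph{If the stages stop.}
Suppose that all fresh sources of stage $n$ have finite searches. Every source on the contour of $e$ that descends from $s$ is then of one of two kinds. It may be a step to the left of some $P_j$, examined during stage $j$ and taken no later than the base of $c_j$. Or it may be a fresh source with a finite search. In both cases its walk is settled, and everything placed since its search is on that walk or to its right. Applying Lemma~\ref{lem:grow} to these finitely many sources, from right to left, gives the extension we want.

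\paragraph{The stages do stop.}
Suppose that they do not. The stems then converge to an infinite free walk $P_\infty$ in $\Omega$.

A given cut $b$ is the guard of only finitely many narrow stages. Indeed, at such a stage $P_n$ ends just to the right of a candidate of $b$ with direction $u$. All these candidates lie to the right of one straight line of direction $u$. But the tails of the $P_n$ are disjoint, each to the left of the previous one, so they eventually pass that line.

Hence only finitely many pushes are omitted for each cut. By Lemma~\ref{lem:permanent}, $P_\infty$ has infinitely many permanent cuts. They all eventually become old, so apart from the root they are cuts $c_n$. Choose two of the same type, $c_n$ and $c_m$ with $n<m$, and let $\vec w$ be the vector from the first base to the second.

Put $U=U_{c_n}(P_n)$. By Lemma~\ref{lem:local}, $U_{c_m}(P_m)=U+\vec w$. The walk $P_m$ leaves $P_n$ on the left after the base of $c_n$, and then stays in $U$. With (N), this gives
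\[
U+\vec w=U_{c_m}(P_m)\subseteq U_{c_n}(P_m)\subseteq U.
\]
Let $W$ be the part of $P_m$ from the base of $c_n$, included, to the base of $c_m$, excluded. By (N), its cells lie in $\overline U\setminus(\overline U+\vec w)$. The translates $W+k\vec w$, for $k\geq 0$, are therefore pairwise disjoint. They lie in $\overline U$, so they are in $\Omega$ and avoid the part of $P_m$ before $W$. The two bases carry the same tile, so this part followed by the translates is an ultimately periodic free walk from $s$ in $\Omega$, with period $\vec w$.

By (R), $\vec w$ has direction $u$. The tail of $P_n$ translated by $\vec w$ is the tail of $P_m$, which lies in the open set $U$. Its translates by $k\vec w$ thus lie in $U$ for all $k\ge1$. But some $k\vec w$ is a period of $P_n$, and $P_n$ is on the boundary of $U$. This contradiction completes the proof of Lemma~\ref{lem:stubborn}, and of Theorem~\ref{thm:seal}.\qed

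\section{Anchored systems assemble only decidable sets}

\begin{reptheorem}{thm:main}
Every anchored planar system at temperature $1$ has a computable terminal assembly. A program for it can be computed from the system.
\end{reptheorem}

\begin{proof}
Enumerate the descriptions of slender productions, using Lemma~\ref{lem:buchi}(a), until one is terminal or infinite. In the first case we are done. In the second, call it $\alpha_0$, and fix a computable enumeration $z_1,z_2,\ldots$ of $\Z^2$. Let $\alpha_n$ be the first slender production that contains $\alpha_{n-1}$ and seals $z_n$. It exists by Theorem~\ref{thm:seal}, and Lemma~\ref{lem:buchi}(a) lets us find it.

The union $\alpha$ of the $\alpha_n$ is a production. If $z_n$ is empty in $\alpha_n$, its region has no source, so no tile ever enters that region and no active side ever faces it. Hence $\alpha$ is terminal, and its content at $z_n$ is that of $\alpha_n$.
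\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In both statements, the answer is the same in every terminal assembly. Read it from the one given by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKKR} L. Adleman, J. Kari, L. Kari and D. Reishus. On the decidability of self-assembly of infinite ribbons. \emph{FOCS} 2002, 530--537.
\bibitem{BM} F. Becker and P.-\'E. Meunier. It's a tough nanoworld: in tile assembly, cooperation is not (strictly) more powerful than competition. arXiv:1502.05558, 2015.
\bibitem{Buchi} J. R. B\"uchi. On a decision method in restricted second order arithmetic. \emph{Logic, Methodology and Philosophy of Science}, Stanford University Press, 1962, 1--11.
\bibitem{CFS} M. Cook, Y. Fu and R. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. \emph{SODA} 2011. arXiv:0912.0027.
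\bibitem{DPS} D. Doty, M. J. Patitz and S. M. Summers. Limitations of self-assembly at temperature 1. \emph{Theoretical Computer Science} 412 (2011), 145--158.
\bibitem{IR} S. Ivanov and D. Regnault. A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system. arXiv:2405.18630, 2024.
\bibitem{LLPS} J. I. Lathrop, J. H. Lutz, M. J. Patitz and S. M. Summers. Computability and complexity in self-assembly. \emph{Theory of Computing Systems} 48 (2011), 617--647.
\bibitem{MPSTWW} P.-\'E. Meunier, M. J. Patitz, S. M. Summers, G. Theyssier, A. Winslow and D. Woods. Intrinsic universality in tile self-assembly requires cooperation. \emph{SODA} 2014. arXiv:1304.1679.
\bibitem{MR} P.-\'E. Meunier and D. Regnault. Directed non-cooperative tile assembly is decidable. \emph{DNA} 27, 2021. See also arXiv:2011.09675.
\bibitem{MRW} P.-\'E. Meunier, D. Regnault and D. Woods. The program-size complexity of self-assembled paths. \emph{STOC} 2020. arXiv:2002.04012.
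\bibitem{MW} P.-\'E. Meunier and D. Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. \emph{STOC} 2017. arXiv:1702.00353.
\bibitem{RW} P. W. K. Rothemund and E. Winfree. The program-size complexity of self-assembled squares. \emph{STOC} 2000, 459--468.
\bibitem{Winfree} E. Winfree. \emph{Algorithmic Self-Assembly of DNA}. PhD thesis, California Institute of Technology, 1998.
\end{thebibliography}

\end{document}
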